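# Power iteration recovers hidden communities exactly down to the Kesten–Stigum threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Zhang showed that comparing rows of a power of the centered adjacency matrix recovers the largest cluster of a stochastic block model, whatever the other cluster sizes, if its size $s$ satisfies $(p-q)s\ge C\sqrt{pn}\log^7n$. Zurek and Chen later reached $C\sqrt{pn\log n}$ by semidefinite programming. We prove that the unchanged power iteration algorithm succeeds when
$$(p-q)s\ \ge\ \max\Big\{(1+\varepsilon)\sqrt{nq(1-q)},\ C_\varepsilon\sqrt{ps\log n}\Big\}$$
and $s\ge C_\varepsilon\log^3n$. The first term is the Kesten–Stigum threshold, including its constant. The second has the information-theoretic order. We prove the same guarantee for Vu's plain SVD algorithm when cluster sizes are comparable. For equal sizes and $p\asymp q$, adding a voting step attains both thresholds with their exact constants.

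## 1. Introduction

The vertex set $[n]$, with $n\ge3$, is partitioned into clusters $V_1,\dots,V_k$ of sizes $s=s_1\ge\dots\ge s_k\ge1$. Clusters of equal size are ordered by their smallest vertex. Edges appear independently, with probability $p$ inside clusters and $q$ between them, where $0\le q<p\le1$.

Let $A$ be the adjacency matrix. Its diagonal entries may be any fixed numbers in $[0,1]$, so independent random loops are covered by conditioning. Put $B=A-qJ$, where $J$ is the all-ones matrix. We study two algorithms.

* **Power iteration** [MZ, Algorithm 1]. Put $i$ and $j$ together if the corresponding rows of $B^r$ satisfy $\|B^r_i-B^r_j\|\le\Delta$.
* **SVD-I** [Vu]. Project the columns of $A$ onto the span of its top $k$ singular vectors. Then apply single linkage: delete the $k-1$ longest edges of a minimum spanning tree of the projected points.

### Previous results

The best guarantees for exact recovery that I know of are the following.

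| Source | Cluster sizes | Method | Required lower bound on $(p-q)s$ |
|---|---|---|---|
| Mukherjee–Zhang [MZ] | arbitrary | power iteration | $C\sqrt{pn}\log^7n$ |
| Mukherjee–Peng–Zhang [MPZ] | arbitrary | multi-step spectral | $C\sqrt{p(1-q)n}\log n$ |
| Zurek–Chen [ZC] | arbitrary | SDP | $C\sqrt{pn\log n}$ |
| Mao–Zhang [MaZ] | uniform labels | SVD-I | $C(\sqrt{pn}\log^6n+\sqrt{s\log n})$ |
| Chen–Xu [CX] | equal, plus outliers | convex relaxation | $C(\sqrt{nq(1-q)}+\sqrt{p(1-q)s\log n})$ |

Guo, Fang and Lu [GFL] recently treated equal sizes with $k\asymp\log n$ and $p\asymp q\asymp(\log n)/s$. They reach the information-theoretic threshold by SDP and refinement, provided $(p-q)s\ge(2+\varepsilon)\sqrt{nq}$. At the Kesten–Stigum constant $1$, Chin, Mossel, Sohn and Wein [CMSW] obtain *weak* recovery for growing $k$.

### New results

**Theorem 1 (power iteration, arbitrary sizes).** For every $\varepsilon>0$ there are constants $K,C_0$ with the following property. Suppose that $s\ge C_0\log^3n$ and
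$$(p-q)s\ge(1+\varepsilon)\sqrt{nq(1-q)},\tag{1}$$
$$(p-q)^2s\ge C_0\,p\log n.\tag{2}$$
Let $r=\lceil K\log n\rceil$. There is a number $\Delta$, determined by $\varepsilon,p,q$ and the cluster sizes, such that both statements below hold with probability at least $1-n^{-5}$.

(a) For every $i$ in a cluster of size $s$ and every $j$, we have $\|B_i^r-B_j^r\|\le\Delta$ if and only if $j$ is in the cluster of $i$. Thus power iteration outputs every largest cluster exactly.

(b) Join $i\ne j$ whenever $(B^{2r})_{ij}\ge\frac12\max_{u\ne v}(B^{2r})_{uv}$. Every connected component lies inside a cluster, and every cluster of size $s$ is a component.

Rule (b) needs no knowledge of $p$, $k$ or the sizes. It can be iterated: output the largest component (breaking ties by smallest vertex), delete it, and repeat with the same $r$.

**Corollary 2.** Suppose that for each $a\le j$ the three hypotheses of Theorem 1 hold with $s_a$ in place of $s$, and with $s_a+\dots+s_k$ in place of $n$ in (1). Then, with probability at least $1-n^{-4}$, the first $j$ outputs are $V_1,\dots,V_j$. In particular, every cluster whose own size satisfies the hypotheses of Theorem 1 is recovered.

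For constant $p,q$, clusters of size $(1+\varepsilon)\sqrt{nq(1-q)}/(p-q)$ are therefore recovered, where [ZC] needs $C\sqrt{n\log n}$. This answers the question in [MPZ, §7] about the multiplicative logarithm in the presence of small clusters: it can be removed.

**Theorem 3 (SVD-I).** For all $\varepsilon>0$ and $L\ge1$ there is $C_0$ with the following property. Suppose that $s\le Ls_k$, that (2) holds, and that (1) holds with $s_k$ in place of $s$. Then SVD-I recovers all clusters with probability at least $1-n^{-5}$. The same holds with $B$ in place of $A$.

By Chernoff's bound on the cluster sizes, this covers uniformly random labels. It thus sharpens both [MaZ] and the centered-SVD theorem of [MZ].

**Theorem 4 (both constants sharp).** Fix $\varepsilon>0$ and $L\ge1$. Suppose there are $k=k(n)\ge2$ clusters of equal size $s$, and $p\le\min\{Lq,3/4\}$. Put
$$\mathcal I=-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big).$$
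If (1) holds and $s\mathcal I\ge(1+\varepsilon)\log n$, then a randomized polynomial-time algorithm, given only $A$ and $k$, recovers all clusters with probability $1-o(1)$.

In the regime of [GFL], this lowers the constant needed for efficient exact recovery from $2$ to $1$.

### Sharpness

* For equal sizes with $n^c\le s\le n/2$ and $p\le3/4$, condition (2) is necessary for every algorithm, up to its constant [CX].
* For $k=n^{o(1)}$, the information-theoretic threshold is $s\mathcal I=\log n$ [ZZ]. For $k\gg\log n$, the corresponding hypothesis of Theorem 4 follows from (1).
* Take uniform labels, $k\le n^{1/2-c}$, $p\le1/2$ and $(p-q)n/k\le(1-\varepsilon)\sqrt{nq(1-q)}$. Then polynomials of degree $n^{c'}$ fail even at weak recovery [CMSW].

The last point is evidence, not an unconditional proof, that no polynomial-time algorithm improves the constant in (1) for all size profiles. Particular profiles, such as a single planted clique, do allow smaller constants [DM].

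### Method

Near the threshold, the noise matrix has almost twice the norm of the signal, so it cannot be treated as a small perturbation. Rows in the same cluster are far apart. We show instead that the noise adds almost exactly the *same* amount to every squared distance. The key step is Lemma 8, an entrywise resolvent law with no loss in the rank $k$ or in $\log n$.

Describing outlier eigenvalues through the resolvent is standard [BN, KY], as is leave-one-out analysis [AFWZ]. Section 6 uses withholding and voting ideas from [HWX, GMZZ].

## 2. Preliminaries

We write $\|\cdot\|$ for the Euclidean or operator norm. A subscript always denotes a moment: $\|Z\|_t=(\mathbb E\|Z\|^t)^{1/t}$. The transpose $^T$ involves no conjugation. Contour integrals $\oint$ are counterclockwise and include the factor $1/(2\pi\mathrm i)$.

We use three published inequalities.

**(T1)** (Rosenthal's inequality; see [Pi, Theorem 4.1].) For independent centered scalars $\zeta_j$ and $t\ge2$,
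$$\Big\|\sum_j\zeta_j\Big\|_t\le C\sqrt t\Big(\sum_j\mathbb E|\zeta_j|^2\Big)^{1/2}+Ct\Big(\sum_j\mathbb E|\zeta_j|^t\Big)^{1/t}.$$

**(T2)** (From [LvHY, Theorem 4.8].) Let $X$ be a real symmetric $n\times n$ matrix whose entries on and above the diagonal are independent and centered. If $|X_{ij}|\le b$ and $\sum_j\mathbb EX_{ij}^2\le\sigma^2$ for all $i$, then for all integers $t\ge1$,
$$\mathbb E\|X\|^{2t}\le n^2(2\sigma+Cb\sqrt t)^{2t}.$$

**(T3)** (Matrix Efron–Stein [PMT, Theorem 4.2].) Let $F$ be a bounded Hermitian matrix function of independent variables $Z=(Z_e)$. Let $F^{(e)}$ be its value after resampling $Z_e$, and put $V=\frac12\sum_e\mathbb E[(F-F^{(e)})^2\mid Z]$. Then for all integers $t\ge1$,
$$\big(\mathbb E\operatorname{tr}(F-\mathbb EF)^{2t}\big)^{1/2t}\le\sqrt{4t-2}\,\big(\mathbb E\operatorname{tr}V^t\big)^{1/2t}.$$

### Normalization

Put $\lambda=(p-q)s$ and $\theta=\sqrt{nq(1-q)}/\lambda$. Let $W$ be the $n\times k$ matrix with entries $W_{ia}=s^{-1/2}\mathbf 1\{i\in V_a\}$, and let $w_i=W^Te_i$. Then
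$$D:=W^TW=\operatorname{diag}(d_a),\qquad d_a=s_a/s\le1,\qquad\|w_i\|=s^{-1/2}.$$
Write
$$M:=B/\lambda=WW^T+H.$$
The entries of $H$ above the diagonal are independent and centered, and its diagonal is deterministic. Let $v_{ij}=\operatorname{Var}H_{ij}$.

Fix $\tau\in(0,1/7]$. From now on, **the constants $C,c>0$ and those implied by $O(\cdot)$ depend only on $\tau$**. Let $\delta>0$ be sufficiently small in terms of $\tau$, and let $P$ be a positive multiple of $8$. In Sections 2 and 3 we assume
$$\theta\le1,\qquad \frac{ps}{\lambda^2}\le\kappa:=\frac{\delta^2}{P},\qquad P\ge\delta^3\log n.\tag{A}$$

Since $\lambda\le ps\le s$, we have $1/n\le 1/s\le1/\lambda\le\kappa$. In particular $\sqrt{P/s}\le\delta$. Both $v_{ij}$ and $\theta^2/n$ lie in $[0,p/\lambda^2]$, and they are equal when $i,j$ are in different clusters. Hence
$$|H_{ij}|\le\kappa,\qquad v_{ij}\le\frac\kappa s,\qquad\sum_j\Big|v_{ij}-\frac{\theta^2}n\Big|\le\kappa,\qquad\sum_jv_{ij}\le\theta^2+\kappa\le2.\tag{3}$$

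Let $\mathcal E=\{\|H\|\le2\theta+\tau\}$. Apply (T2) to the off-diagonal part of $H$, with $t=\lfloor c/\kappa^2\rfloor$ for a small $c$. Markov's inequality and the bound $\kappa^{-2}\ge\delta^{-1}P\log n$ give
$$\Pr(\mathcal E^c)\le n^2e^{-c/\kappa^2}\le n^{-10P}.\tag{4}$$

### The semicircle transform

For $|z|>2\theta$ let $m=m(z)=2/(z+\sqrt{z^2-4\theta^2})$, taking the branch with $m=z^{-1}+O(z^{-3})$ at infinity. This function is analytic, and it is positive and decreasing on $(2\theta,\infty)$. It satisfies
$$z=1/m+\theta^2m,\qquad\theta|m|<1.$$
Thus $1/|m|\ge|z|-\theta$, and for $|z|\ge2\theta+3\tau$,
$$|m|\le\frac1{3\tau},\qquad\theta|m|\le\frac1{1+3\tau}.\tag{5}$$

For $d>0$ put $\mu_d=d+\theta^2/d$. The identity $z-\mu_d=(1-dm)(1/m-\theta^2/d)$ gives
$$|1-dm|\ge|z-\mu_d|/7\qquad(d>\theta,\ \ 2\theta<|z|\le5).\tag{6}$$
If $d\le\theta$, then $1-dm$ has no zero. If $d>\theta$, its only zero is $\mu_d$. There $m'=-1/(d^2-\theta^2)$, so
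$$\operatorname*{Res}_{z=\mu_d}\frac{m^2}{1-dm}=\frac{1-\theta^2/d^2}{d}.\tag{7}$$

## 3. An entrywise resolvent law

Call a real random vector $h\in\mathbb R^n$ *admissible* if its coordinates are independent and centered, with $|h_j|\le\kappa$, variances $v_j\le\kappa/s$, and $\sum_jv_j\le2$. For a bounded random complex matrix $X$ with rows $x_1^T,\dots,x_n^T$, put
$$N(X)=\max_j\|x_j\|_P+\|X\|_P/\sqrt s.$$

**Lemma 5.** Let $h$ be admissible. Let the vectors $x,u$ and the matrices $X,X'$ be bounded, complex, and jointly independent of $h$. Then:

(a) $\|x^Th\|_t\le C\delta\big(\max_j\|x_j\|_t+\|x\|_t/\sqrt s\big)$ for $4\le t\le P$.

(b) $\|u^TX^Th\|_{P/2}\le C\delta N(X)\|u\|_P$.

(c) $\|X^Th\|_P\le CN(X)$, and
$$\Big\|h^TXX'^Th-\sum_jv_j\,x_j^Tx_j'\Big\|_{P/2}\le C\delta N(X)N(X').$$

*Proof.* (a) Apply (T1) conditionally on $x$, using $\mathbb E|h_j|^t\le\kappa^{t-2}v_j$. Taking the $L^t$ norm in $x$ then gives
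$$\|x^Th\|_t\le C\sqrt{t\kappa/s}\,\|x\|_t+Ct\kappa^{1-2/t}\max_j\|x_j\|_t.$$
Since $\kappa\le\delta^2/t$, we have $\sqrt{t\kappa}\le\delta$ and $t\kappa^{1-2/t}\le\delta^{2-4/t}t^{2/t}\le3\delta$.

(b) Apply (a) to $x=Xu$ with $t=P/2$, and use Hölder's inequality.

(c) Split the centered quadratic form into its diagonal and off-diagonal parts. The diagonal part is $\sum_j(h_j^2-v_j)x_j^Tx_j'$. Here $|h_j^2-v_j|\le\kappa$ and $\operatorname{Var}(h_j^2)\le\kappa^2v_j$. As in (a), with $t=P/2$, its $L^t$ norm is at most
$$C(\sqrt t\,\kappa+t\kappa^{1-2/t})\max_j\|x_j^Tx_j'\|_t\le C\delta N(X)N(X').$$

For $U\subseteq[n]$, let $h_U$ be $h$ with the coordinates outside $U$ set to zero. The off-diagonal part is four times the average over all $U$ of $(X^Th_U)^T(X'^Th_{U^c})$. Apply (b) to $h_U$ with $u=X'^Th_{U^c}$. Jensen's inequality gives $\|u\|_P\le\|X'^Th\|_P$. So the whole centered form has $L^{P/2}$ norm at most
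$$C\delta N(X)\big(N(X')+\|X'^Th\|_P\big).$$

Now take $X=\overline{X'}$, and write $N=N(X')$ and $Z=\|X'^Th\|_P$. We obtain $Z^2\le2N^2+C\delta N(N+Z)$, hence $Z\le CN$. Both claims follow. ∎

In Lemmas 6–8, $z$ is any complex number with $|z|\ge2\theta+3\tau$. All bounds are uniform in $z$.

For $S\subseteq[n]$, let $H_S$ be the principal submatrix of $H$ on $S$. Define
$$G_S=(z-H_S)^{-1}\quad\text{if }\|H_S\|\le2\theta+2\tau,\qquad G_S=0\quad\text{otherwise},$$
padded with zeros to size $n\times n$. This matrix is symmetric, and $\|G_S\|\le1/\tau$ always. Put
$$G=G_{[n]},\qquad Y=GW,\qquad y_i=Y^Te_i,\qquad\Psi=W^TGW,\qquad g=\tfrac1n\operatorname{tr}G.$$

Let $i\in S$, $S'=S\setminus\{i\}$ and $h=(H_{ij}\mathbf 1\{j\in S'\})_j$. By (3), $h$ is admissible, and it is independent of $G_{S'}$. When $\|H_S\|\le2\theta+2\tau$, the same bound holds for $H_{S'}$, and the Schur complement formula gives
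$$G_S=G_{S'}+(G_S)_{ii}\,(e_i+G_{S'}h)(e_i+G_{S'}h)^T,\qquad\frac1{(G_S)_{ii}}=z-H_{ii}-h^TG_{S'}h.\tag{8}$$

**Lemma 6.** For all $S$, we have $N(G_SW)\le C/\sqrt s$.

*Proof.* Let $\mathcal Y=\max_{S,i}\|W^TG_Se_i\|_P$, which is finite. Since $N(G_SW)\le\mathcal Y+C/\sqrt s$, it suffices to bound $\mathcal Y$.

Fix $i\in S$ and put $X=G_{S'}W$. By (8),
$$\|W^TG_Se_i\|\le\tau^{-1}\big(s^{-1/2}+\|X^Th\|\big).$$
This also holds when $G_S=0$. We have $\sum_j\|x_j\|^2\le\tau^{-2}\operatorname{tr}D=\tau^{-2}n/s$. So (3) gives
$$\Big\|\sum_jv_{ij}\|x_j\|^2\Big\|_{P/2}\le C/s+\kappa\mathcal Y^2.$$
Lemma 5(c) with $X'=\overline X$ now yields $\|X^Th\|_P^2\le C/s+C\delta\mathcal Y^2$. Maximizing over $S$ and $i$ gives $\mathcal Y^2\le C/s+C\delta\mathcal Y^2$. For small $\delta$, the last term can be absorbed into the left side. ∎

Define
$$\eta=\kappa+n^{2/P}\sqrt{P/s}.$$

**Lemma 7.** We have $\|g-m\|_P\le C\delta$ and $\|\Psi-mD\|_P\le C\eta$.

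*Proof.* For a pair $e=\{i,j\}$ with $i\ne j$, let $E_e=e_ie_j^T+e_je_i^T$. For a function $F$ of the graph, put $\partial_eF=\lambda(F|_{A_e=1}-F|_{A_e=0})$. Then $F$ is affine in $H_e$ with slope $\partial_eF$, so
$$\mathbb E[H_eF]=v_e\,\mathbb E\,\partial_eF.\tag{9}$$

Suppose $F$ takes values in complex symmetric $k'\times k'$ matrices. Apply (T3) to $\begin{pmatrix}0&F\\F^*&0\end{pmatrix}$ with $t=P/2$. The two diagonal blocks of $V$ are complex conjugates of each other. Therefore
$$\|F-\mathbb EF\|_P\le C\sqrt P\,k'^{1/P}\Big\|\sum_e(H_e^2+v_e)(\partial_eF)^*\partial_eF\Big\|_{P/2}^{1/2}.\tag{10}$$

We always have $\|\partial_eG\|\le Cn$. By (4), the event $\mathcal E^c$ therefore contributes only $O(n^{-5})$ to the expectations below and to the last factor in (10).

On $\mathcal E$, flipping $e$ changes $H$ by $\pm E_e/\lambda$, so the norm stays below $2\theta+2\tau$. Let $\widetilde G$ be the resolvent after the flip. Two applications of the resolvent identity give
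$$\partial_eG=GT_eG,\qquad T_e=E_e\pm\lambda^{-1}E_e\widetilde GE_e.$$
The matrix $T_e$ is supported on $\{i,j\}^2$, and $\|T_e-E_e\|\le C\kappa$. On $\mathcal E$ we also have $\sum_j(H_{ij}^2+v_{ij})\le\|H\|^2+2\le C$ for every $i$.

*Fluctuations.* On $\mathcal E$ we have $|\partial_eg|\le C/n$. So (10) gives
$$\|g-\mathbb Eg\|_P\le C\sqrt{P/n}.\tag{11}$$
Next, $\partial_e\Psi=Y^TT_eY$ involves only rows $i$ and $j$ of $Y$. With $y_{\max}=\max_l\|y_l\|$, this gives
$$(\partial_e\Psi)^*\partial_e\Psi\preceq Cy_{\max}^2\big(\bar y_iy_i^T+\bar y_jy_j^T\big).$$
The sum in (10) is thus at most $Cy_{\max}^2Y^*Y\preceq Cy_{\max}^2I$. Lemma 6 gives $\|y_{\max}\|_P\le Cn^{1/P}/\sqrt s$. Hence
$$\|\Psi-\mathbb E\Psi\|_P\le Cn^{2/P}\sqrt{P/s}.\tag{12}$$

*Means.* We have $zG=I+HG$ whenever $G\ne0$. Using (9) and $|H_{ii}|\le\kappa$, we get, in operator norm,
$$z\,\mathbb EG=I+\mathbb E\Big[\mathbf 1_{\mathcal E}\Big(\sum_ev_eE_eGT_e\Big)G\Big]+O(\kappa).$$
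The matrix $E_eGT_e$ is supported on $\{i,j\}^2$. Up to $O(\kappa)$ in each of those four entries, it equals
$$E_eGE_e=G_{jj}e_ie_i^T+G_{ii}e_je_j^T+G_{ij}E_e.$$
By (3) and Cauchy–Schwarz,
$$\sum_jv_{ij}G_{jj}=\theta^2g+O(\kappa),\qquad\sum_jv_{ij}|G_{ij}|\le\sqrt{2\kappa/s}\,\|G\|\le C\kappa.$$
So all absolute row and column sums of $\sum_ev_eE_eGT_e-\theta^2gI$ are $O(\kappa)$, and hence so is its norm.

Put $g_0=\mathbb Eg$ and $\eta_0=\kappa+\sqrt{P/s}\le\min\{\eta,2\delta\}$. With (11), we obtain
$$(z-\theta^2g_0)\,\mathbb EG=I+O(\eta_0).\tag{13}$$
Take the normalized trace and write $\zeta=g_0-m$. This gives
$$\zeta\,(z-2\theta^2m-\theta^2\zeta)=O(\eta_0).$$
Since $|z-2\theta^2m|=|z^2-4\theta^2|^{1/2}\ge3\tau$, we have $|\zeta|(3\tau-|\zeta|)\le C\eta_0$. For small $\delta$ this excludes $|\zeta|=\tau$.

The function $\zeta$ is continuous on the connected set $\{|z|\ge2\theta+3\tau\}$ and vanishes at infinity. Thus $|\zeta|<\tau$ throughout, and so $|\zeta|\le C\eta_0$. Now $z-\theta^2g_0=1/m+O(\eta_0)$, and (13) gives $\mathbb EG=mI+O(\eta_0)$. Together with (11) and (12), this proves the lemma. ∎

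For a complex $k\times k$ matrix $\Omega$, define
$$\nu(\Omega)=\frac{\theta^2m^4}{1-\theta^2m^2}\cdot\frac{\operatorname{tr}(\Omega D)}n.$$

**Lemma 8.** For every deterministic $\Omega$ and all $i,j$,
$$\Big\|\mathbf 1_{\mathcal E}\Big(y_i^T\Omega y_j-m^2w_i^T\Omega w_j-\nu(\Omega)\mathbf 1\{i=j\}\Big)\Big\|_{P/4}\le\frac{C\delta\|\Omega\|}s.$$

*Proof.* Assume $\|\Omega\|=1$. In this proof, identities are asserted on $\mathcal E$, and moments of error terms include the factor $\mathbf 1_{\mathcal E}$.

Fix $i$ and use (8) with $S=[n]$. Put
$$G'=G_{S'},\qquad Y'=G'W,\qquad y_j'=Y'^Te_j,\qquad\xi=Y'^Th,\qquad b_j=(G'h)_j.$$
Then, for $j\ne i$,
$$y_i=G_{ii}(w_i+\xi),\qquad y_j=y_j'+b_jy_i,\qquad G_{jj}=G'_{jj}+G_{ii}b_j^2.\tag{14}$$
Lemmas 5 and 6 give
$$\|y_i\|_P,\ \|y_j\|_P,\ \|y'_j\|_P,\ \|\xi\|_P\le C/\sqrt s,\qquad\|b_j\|_P\le C\delta.\tag{15}$$

In the following list, consecutive terms differ by at most $C\delta$ in $L^{P/2}$:
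$$h^TG'h,\qquad\sum_jv_{ij}G'_{jj},\qquad\sum_jv_{ij}G_{jj},\qquad\theta^2g,\qquad\theta^2m.$$
The four steps use Lemma 5(c), then (14) and (15), then (3), then Lemma 7. By (8),
$$G_{ii}-m=mG_{ii}\big(H_{ii}+h^TG'h-\theta^2m\big).$$
Hence
$$\|G_{ii}-m\|_{P/2}\le C\delta.\tag{16}$$

Write $\approx$ when two scalars differ by at most $C\delta/s$ in $L^{P/4}$. Let $u$ be a function of $H_{S'}$ with $\|u\|_P\le C/\sqrt s$. By (14)–(16), Hölder's inequality and Lemma 5(b),
$$u^Ty_i\approx m\,u^T(w_i+\xi)\approx m\,u^Tw_i.\tag{17}$$

*Off-diagonal entries.* For $j\ne i$,
$$y_i^T\Omega y_j\approx y_i^T\Omega y_j'\approx m\,w_i^T\Omega y_j'\approx m\,w_i^T\Omega y_j\approx m^2w_i^T\Omega w_j.$$
The first and third steps use (14) and (15). The second is (17) with $u=\Omega y'_j$. The last is (17) at vertex $j$ with $u=\Omega^Tw_i$.

*Diagonal entries.* By (14)–(16), and Lemma 5(b) for the cross terms,
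$$y_i^T\Omega y_i\approx m^2\big(w_i^T\Omega w_i+\xi^T\Omega\xi\big).$$
Put $\alpha=\frac1n\sum_jy_j^T\Omega y_j$. By Lemma 5(c), then (14) and (15), then (3),
$$\xi^T\Omega\xi\approx\sum_jv_{ij}\,y_j'^T\Omega y_j'\approx\sum_jv_{ij}\,y_j^T\Omega y_j\approx\theta^2\alpha.$$
Thus $y_i^T\Omega y_i\approx m^2w_i^T\Omega w_i+\theta^2m^2\alpha$ for every $i$. Averaging over $i$ gives
$$(1-\theta^2m^2)\,\alpha\approx m^2\operatorname{tr}(\Omega D)/n.$$
By (5), $|1-\theta^2m^2|\ge c$. Hence $\theta^2m^2\alpha\approx\nu(\Omega)$. ∎

Put $\rho=2\theta+4\tau$. The function $\Psi-mD$ is analytic for $|z|>2\theta+2\tau$ and vanishes at infinity. Cauchy's formula bounds the supremum of its norm over $|z|\ge\rho$ by $C$ times the integral of its norm over $|z|=2\theta+3\tau$. By Lemma 7, this supremum has $L^P$ norm at most $C\eta$. Markov's inequality and (4) then give an event $\mathcal F\subseteq\mathcal E$ with
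$$\Pr(\mathcal F^c)\le2e^{-P},\qquad\sup_{|z|\ge\rho}\|\Psi(z)-m(z)D\|\le C\eta\quad\text{on }\mathcal F.\tag{18}$$

**Proposition 9.** Let $|z|\ge\rho$, and let $\Gamma$ be a deterministic real positive definite $k\times k$ matrix. Suppose $\Omega=(\Gamma^{-1}-mD)^{-1}$ exists and $\|\Omega\|\le b$, where $b\eta=O(\delta)$. Then $z-H-W\Gamma W^T$ is invertible on $\mathcal F$, and there
$$(z-H-W\Gamma W^T)^{-1}=G+m^2W\Omega W^T+\nu(\Omega)I+\mathcal R,$$
where $\|\mathbf 1_{\mathcal F}\mathcal R_{ij}\|_{P/4}\le Cb\delta/s$ for all $i,j$.

*Proof.* By (18) and a Neumann series, $\Gamma^{-1}-\Psi$ is invertible on $\mathcal F$, and
$$\|(\Gamma^{-1}-\Psi)^{-1}-\Omega\|\le Cb^2\eta\le Cb\delta.$$
By Woodbury's identity, the required inverse exists and equals $G+Y(\Gamma^{-1}-\Psi)^{-1}Y^T$. By Lemma 6, replacing the middle factor with $\Omega$ changes each entry by at most $Cb\delta/s$ in $L^{P/2}$. Now apply Lemma 8. ∎

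## 4. Power iteration

### Proof of Theorem 1

We prove a slightly stronger statement. Replace $\log n$, in the hypotheses and in the definition of $r$, by any $\ell\ge\log n$. We show that the failure probability is at most $e^{-5\ell}$.

Choose
$$\tau=\frac17\Big(\frac\varepsilon{1+\varepsilon}\Big)^2,\qquad K=\tau^{-2},\qquad P=8\lceil4\ell\rceil.$$
Take $\delta$ small and then $C_0$ large. Conditions (1) and (2) imply (A), and $s\ge C_0\ell^3$ implies $r\eta\le C\delta$.

Let $\mu=1+\theta^2\le2$. By (1), $\mu-2\theta=(1-\theta)^2\ge7\tau$. So $\mu\ge\rho+3\tau$, and
$$\Big(\frac{\rho+2\tau}\mu\Big)^{2r}\le e^{-\tau r}\le n^{-7}\le\frac\delta s.\tag{19}$$

**Step 1: the contour.** Put $z_0=\mu(1+1/r)$. Let $\mathcal C$ be the boundary of the convex hull of $z_0$ and the disc $\{|z|\le\rho\}$. It consists of a circular arc and two segments.

For $t\in[0,1]$, the hull contains the disc with center $tz_0$ and radius $(1-t)\rho$. Hence $\mathcal C\cup[z_0,4]$ is at distance at least $c/r$ from $[0,\mu]$. If $\theta<d_a\le1$, then $\mu_{d_a}\in[0,\mu]$ and (6) applies. If $d_a\le\theta$, then (5) applies. So $\Omega(z)=(I-mD)^{-1}$ satisfies
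$$\|\Omega(z)\|\le Cr\qquad\text{on }\mathcal C\cup[z_0,4].$$
Proposition 9 therefore applies on this set, with $\Gamma=I$ and $b=Cr$.

In particular, on $\mathcal F$ the matrix $M$ has no eigenvalue in $[z_0,4]$. Also $M\succeq H\succ-\rho I$ and $\|M\|<4$. Thus $\mathcal C$ encloses the spectra of both $M$ and $H$.

On each segment of $\mathcal C$, parametrized by $t\in[0,1]$, we have $|z|\le(1-t)z_0+t\rho$. Therefore
$$\int_{\mathcal C}\Big|\frac z\mu\Big|^{2r}|dz|\le Ce^{-\tau r}+\frac{C\,(z_0/\mu)^{2r}}{(2r+1)(z_0-\rho)}\le\frac Cr.\tag{20}$$

**Step 2: entries of the power.** Let $Q=(M/\mu)^{2r}$. On $\mathcal F$,
$$Q=\oint_{\mathcal C}(z/\mu)^{2r}(z-M)^{-1}dz.$$
Insert Proposition 9. The term $G$ contributes $(H/\mu)^{2r}$, whose norm is at most $\delta/s$ by (19). For the remainder, use Minkowski's inequality: the factor $1/r$ in (20) cancels $b=Cr$. For $i\in V_a$ we obtain
$$Q_{ij}=\frac{\omega_a}s\mathbf 1\{j\in V_a\}+\beta\,\mathbf 1\{i=j\}+\mathrm{err}_{ij},\qquad\|\mathbf 1_{\mathcal F}\,\mathrm{err}_{ij}\|_{P/4}\le\frac{C\delta}s.\tag{21}$$
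Here
$$\omega_a=\oint_{\mathcal C}\Big(\frac z\mu\Big)^{2r}\frac{m^2}{1-d_am}\,dz,\qquad\beta=\oint_{\mathcal C}\Big(\frac z\mu\Big)^{2r}\nu(\Omega(z))\,dz.$$
These numbers are deterministic, and they are real by conjugation symmetry.

By Markov's inequality and a union bound, $|\mathrm{err}_{ij}|\le C\delta/s$ for all $i,j$, except with probability
$$2e^{-P}+n^2e^{-P/4}\le e^{-5\ell}.$$
Assume this bound from now on.

**Step 3: the weights.** We claim that
$$-C\delta\le\omega_a\le1-\theta^2+C\delta\quad\text{for all }a,\qquad\omega_a=1-\theta^2+O(\delta)\quad\text{if }s_a=s.\tag{22}$$

Write $d=d_a$. Choose $\rho'\in\{\rho,\rho+2\tau\}$ with $|\rho'-\mu_d|\ge\tau$. The integrand defining $\omega_a$ has no pole on or outside $\mathcal C$. So we may first expand $\mathcal C$ to a large circle and then shrink that circle to $|z|=\rho'$. The integral over $|z|=\rho'$ is $O(\delta)$ by (5), (6) and (19).

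A pole is crossed exactly when $d>\theta$ and $\mu_d>\rho'$. By (7), it contributes
$$\Big(\frac{\mu_d}\mu\Big)^{2r}\frac{1-\theta^2/d^2}d>0.$$
For $d=1$ the pole is crossed, and this equals $1-\theta^2$.

For any crossed pole, (5) gives $d=1/m(\mu_d)\ge\tau$. Also $\mu-\mu_d=(1-d)(1-\theta^2/d)\ge\tau(1-d)$. Since $r\ge\tau^{-2}$,
$$(\mu_d/\mu)^{2r}\le e^{-r\tau(1-d)}\le e^{-(1-d)/d}\le d.$$
So the contribution is at most $1-\theta^2$. This proves (22).

**Step 4: separation.** We have $1-\theta^2\ge7\tau$, which is much larger than $C\delta$. By (21) and (22), the largest off-diagonal entry of $Q$ is $(1-\theta^2+O(\delta))/s$. So is every off-diagonal entry inside a largest cluster. Entries between different clusters are $O(\delta/s)$. This proves (b).

For (a), note that
$$(\lambda\mu)^{-2r}\|B_i^r-B_j^r\|^2=Q_{ii}+Q_{jj}-2Q_{ij}.$$
Let $i$ lie in a largest cluster and let $j\ne i$. If $j$ is in the same cluster, the right side is at most $2\beta+C\delta/s$. Otherwise it is at least $2\beta+(1-\theta^2-C\delta)/s$. So (a) holds with
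$$\Delta^2=(\lambda\mu)^{2r}\Big(2\beta+\frac{1-\theta^2}{2s}\Big).\qquad∎$$

### Proof of Corollary 2

For each $a\le j$, apply the statement just proved to the graph induced on the fixed set $V_a\cup\dots\cup V_k$, with $\ell=\log n$. With probability at least $1-n^{-4}$, conclusion (b) holds for all these graphs. In each of them, the largest components are then exactly the largest clusters. By induction, step $a$ outputs and deletes $V_a$. ∎

## 5. The plain SVD algorithm

We first prove a statement about a single pair of vertices. It is used again in Section 6.

**Proposition 10.** Let $\tau=\frac1{7L}(\frac\varepsilon{1+\varepsilon})^2$. Assume (A), $\eta\le3\delta$, and $d_k\ge\max\{1/L,(1+\varepsilon)\theta\}$. Let $\Pi$ be the projection onto the top $k$ singular vectors of $A$. There is a deterministic $\Delta$ such that, for each pair $i\ne j$, with probability at least $1-3e^{-P/4}$,
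$$\|\Pi A(e_i-e_j)\|\le\Delta\iff i,j\text{ lie in the same cluster}.$$
The same holds with $B$ in place of $A$.

*Proof.* For $\gamma\ge0$ put
$$\Gamma=I+\gamma\mathbf 1\mathbf 1^T,\qquad M_\gamma=H+W\Gamma W^T=M+\gamma J/s.$$
Then $B=\lambda M_0$, and $A=\lambda M_\gamma$ for $\gamma=q/(p-q)$. We treat any $\gamma\ge0$, and let $\Pi$ denote the corresponding projection for $M_\gamma$.

For every $d\ge d_k$ we have $\mu_d-2\theta=d(1-\theta/d)^2\ge7\tau$. Hence $\mu_d\ge\rho+3\tau$.

**The spectrum.** Work on $\mathcal F$. Since $m$ is decreasing and $d_am(\mu_{d_a})=1$, inequality (6) gives $d_am(\rho)\ge1+c$ for all $a$. By (18), $\Psi(\rho)\succ I$. For $0\ne u\in\mathbb R^k$ and $x=G(\rho)Wu$,
$$x^T(M-\rho)x=u^T\big(\Psi(\rho)^2-\Psi(\rho)\big)u>0.$$
So $M$, and hence $M_\gamma\succeq M$, has at least $k$ eigenvalues above $\rho$. Since $W\Gamma W^T$ is positive semidefinite of rank $k$, the other $n-k$ eigenvalues lie in $[-\|H\|,\|H\|]$. Thus $\Pi$ is the spectral projection of $M_\gamma$ for the eigenvalues outside the circle $|z|=\rho$.

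**An integral formula.** Let $x=e_i-e_j$. Since $Jx=0$, we have $M_\gamma x=Mx$. So $\|\Pi M_\gamma x\|^2=\|Mx\|^2-\|(I-\Pi)M_\gamma x\|^2$, that is,
$$\|\Pi M_\gamma x\|^2=\oint_{|z|=5}z^2x^T(z-M)^{-1}x\,dz-\oint_{|z|=\rho}z^2x^T(z-M_\gamma)^{-1}x\,dz.\tag{23}$$

Diagonalize $D^{1/2}\Gamma D^{1/2}=\sum_l\sigma_lu_lu_l^T$. All $\sigma_l\ge d_k$, and
$$\Omega_\gamma:=(\Gamma^{-1}-mD)^{-1}=D^{-1/2}\Big(\sum_l\frac{\sigma_l}{1-\sigma_lm}u_lu_l^T\Big)D^{-1/2}.\tag{24}$$
For $|z|=\rho$ and $\sigma\ge d_k$, inequality (6) gives
$$\Big|\frac\sigma{1-\sigma m}\Big|\le\frac{7\mu_\sigma}{\mu_\sigma-\rho}\le C.$$
So $\|\Omega_\gamma\|\le C$ on this circle, uniformly in $\gamma$. Likewise $\|\Omega_0\|\le C$ on $|z|=5$, because $\mu_{d_a}\le2$.

Apply Proposition 9 to both integrals in (23). The two terms containing $G$ both equal $x^TH^2x$, so they cancel. The terms containing $\nu$ give a deterministic real number $\beta'$ that does not depend on the pair. With $w=w_i-w_j$, we get
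$$\|\Pi M_\gamma x\|^2=\beta'+\Theta(w)+\mathrm{err},\qquad\|\mathbf 1_{\mathcal F}\,\mathrm{err}\|_{P/4}\le C\delta/s,$$
where
$$\Theta(w)=\oint_{|z|=5}z^2m^2\,w^T\Omega_0w\,dz-\oint_{|z|=\rho}z^2m^2\,w^T\Omega_\gamma w\,dz.$$

**The main term.** Since $\mathbf 1^Tw=0$, we have $\Gamma w=w$. Near infinity, $\Omega_\gamma=\Gamma+m\Gamma D\Gamma+\cdots$. So for every $\gamma$, the Laurent series of $z^2m^2w^T\Omega_\gamma w$ begins $\|w\|^2+(w^TDw)/z$.

The first integral in $\Theta(w)$ therefore equals $w^TDw$. This is also the integral of the second integrand over a sufficiently large circle. So $\Theta(w)$ is the sum of the residues of the second integrand outside $|z|=\rho$. By (7) and (24),
$$\Theta(w)=\sum_l\mu_{\sigma_l}^2\Big(1-\frac{\theta^2}{\sigma_l^2}\Big)\big(u_l^TD^{-1/2}w\big)^2\ge c_1\|w\|^2,$$
where $c_1>0$ depends only on $\tau$.

If $i,j$ share a cluster, then $w=0$. Otherwise $\|w\|^2=2/s$. For small $\delta$, Markov's inequality and (18) give $|\mathrm{err}|<c_1/s$, except with probability $3e^{-P/4}$. Take $\Delta^2=\lambda^2(\beta'+c_1/s)$. ∎

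### Proof of Theorem 3

Take $P=8\lceil4\log n\rceil$. For large $C_0$, assumption (A) holds. Moreover $\eta\le\kappa+2\sqrt{P/s}\le3\delta$, so Proposition 10 applies.

Take a union bound over pairs. With probability at least $1-n^{-5}$, every within-cluster distance is smaller than every between-cluster distance. Single linkage then returns the true partition. ∎

## 6. Reaching both thresholds: proof of Theorem 4

Suppose first that $k\ge\log^2n$. Then (1) gives $(p-q)^2s\ge kq(1-q)\ge kp/(4L)$. So (2) holds for large $n$, and SVD-I succeeds by Theorem 3.

From now on $k<\log^2n$, so $s>n/\log^2n$. The quantity $\mathcal I$ is the Rényi divergence of order $1/2$. Its standard comparisons with the Hellinger and $\chi^2$ divergences give
$$\frac{(p-q)^2}{4p}\le(\sqrt p-\sqrt q)^2\le\mathcal I\le\frac{(p-q)^2}{q(1-q)}\le\frac{4L(p-q)^2}p.\tag{25}$$

**The algorithm.** Choose a uniformly random set $R$ of $\lceil\log^3n\rceil$ vertices. Assign each other vertex independently and uniformly to one of $\lceil\log n\rceil$ sets $U_t$. For each $t$, do the following.

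1. Compute the SVD-I projection of the graph induced on $[n]\setminus U_t$.
2. For each $i\notin U_t$, split the projected points of $R\cup\{i\}$ into $k$ groups by single linkage. The provisional label of $i$ is the smallest element of $R$ in its group, if there is one.
3. Keep the $k$ largest label classes, and trim them by a fixed rule to the size of the smallest of them.
4. Give each $j\in U_t$ the label of the class in which it has the most neighbors.

Vertices of $R$ keep their provisional labels from round $t=1$.

**Provisional labels.** With probability $1-o(1)$, the set $R$ meets every cluster, and $|V_a\setminus U_t|=(1-o(1))s$ for all $a,t$. Condition on such a choice of $R$ and the $U_t$. Call $\min(R\cap V_a)$ the correct label for the vertices of $V_a$.

Apply Proposition 10 to each induced graph, with $\varepsilon/2$ in place of $\varepsilon$ and size ratio $2$. Take a sufficiently small constant $\delta\le1/(5L)$, and put $P=8\lceil\delta^3(\log n)/8\rceil$. By (25),
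$$\frac p{(p-q)^2s}\le\frac{4L}{\log n},\qquad\text{while}\qquad\kappa=\frac{1+o(1)}{\delta\log n}.$$
So (A) holds for large $n$. Also $n^{2/P}$ is bounded, so $\eta\to0$. The proposition therefore applies.

The provisional label of $i$ is correct if the conclusion of Proposition 10 holds for all pairs in $R\cup\{i\}$. For large $n$, this fails with probability at most $n^{-c_2}$, where $c_2=\delta^3/5$. By Markov's inequality, with probability $1-o(1)$ every round has at most $n^{1-c_2/2}=o(s)$ wrong or missing provisional labels. The labels on $R$ are also all correct with probability $1-o(1)$.

**Voting.** Fix $t$, and condition on an induced graph on $[n]\setminus U_t$ for which this error bound holds. The $k$ retained classes carry the $k$ correct labels. They have a common size $s'=(1-o(1))s$ and contain $o(s)$ wrong vertices. The edges leaving $U_t$ are independent of the conditioning.

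Let $j\in U_t\cap V_a$ and $b\ne a$. Let $N_a$ and $N_b$ count the neighbors of $j$ in the classes for $V_a$ and $V_b$. Define $\phi>0$ by
$$e^{2\phi}=\frac{p(1-q)}{q(1-p)}.$$
If both classes had no wrong vertices, we would have
$$\mathbb Ee^{\phi(N_b-N_a)}=\big[(1-q+qe^\phi)(1-p+pe^{-\phi})\big]^{s'}=e^{-s'\mathcal I}.$$
Each wrong vertex changes at most one Bernoulli parameter, from $p$ to $q$ or from $q$ to $p$. This multiplies the expectation by at most
$$1+(p-q)(e^\phi-1)\le1+\frac{(p-q)^2}{q(1-p)}\le e^{16L\mathcal I},$$
where the last step uses (25). Hence, for large $n$,
$$\Pr(N_b\ge N_a)\le e^{-(1-o(1))s\mathcal I}\le n^{-1-\varepsilon/2}.$$
A union bound over the at most $nk<n\log^2n$ pairs $(j,b)$ completes the proof. ∎
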